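\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\dem}{\noindent{\em Proof: }}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\newcommand{\CC}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\der}{\partial}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\coker}{\operatorname{coker}}

\title{Relative exactness modulo a polynomial map\\ in every degree}
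\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F:\CC^n\to\CC^q$ be a dominating polynomial map and let $1\le k\le n-q$. We consider the module $\cT^k(F)$ of polynomial $k$-forms exact on the generic fibres of $F$, modulo the forms $d\eta+\sum df_a\wedge\eta_a$. Bonnet proved that $\cT^1(F)=0$ when $F$ is primitive and quasi-fibered. We give a necessary and sufficient condition for $\cT^k(F)=0$, for every $k$ in this range and with no hypothesis on $F$: the singular set must have codimension $>k$, and the fibres must satisfy a topological condition. When the singular set has codimension $>k$, we compute the associated primes of $\cT^k(F)$ and their multiplicities from the cohomology of the fibres.
\end{abstract}

\section{Introduction}

Fix a dominating polynomial map $F=(f_1,\dots,f_q)$ from $\CC^n$ to $\CC^q$, with $n>q\ge1$, and an integer $k$ with $1\le k\le n-q$. The ring $A=\CC[t_1,\dots,t_q]$ acts on the spaces $\Omega^j$ of polynomial forms through $t_a\mapsto f_a$. The relative de Rham complex of $F$ has terms
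$$\Omega^j_F=\Omega^j\Big/\sum_a df_a\wedge\Omega^{j-1},$$
and its differential is $A$-linear. We write $F_y$ for the fibre $F^{-1}(y)$. Cohomology is taken with complex coefficients.

We use the terminology of Bonnet \cite{Bo1}, extended to $k$-forms. A polynomial $k$-form is {\em TR-exact} if its restriction to $F_y$ is exact for all $y$ in a non-empty Zariski open set. It is {\em AR-exact} if it is a coboundary in $\Omega^\bullet_F$.

\begin{df}
The $k$-th module of relative exactness $\cT^k(F)$ is the $A$-module of TR-exact $k$-forms modulo AR-exact $k$-forms.
\end{df}

A property of the fibres is {\em $m$-generic} if it fails only over a set of codimension $>m$ in $\CC^q$, the empty set having infinite codimension. The map $F$ is {\em non-singular in codimension $k$} if its singular set $\Sigma$ has codimension $>k$.

For polynomials in two variables, $\cT^1$ was studied by Gavrilov \cite{Ga} and by Bonnet and Dimca \cite{BD}. In \cite{Bo1}, a map is called {\em primitive} if its fibres are $0$-generically connected and $1$-generically non-empty. It is called {\em quasi-fibered} if it is non-singular in codimension $1$ and its fibres are $1$-generically connected and $2$-generically non-empty. The main vanishing theorem of \cite{Bo1} says that $\cT^1(F)=0$ for a primitive quasi-fibered map. The converse for primitive maps is announced there without proof.

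In higher degree, the results known to us impose conditions on the singularities or are local. Dimca and Saito \cite{DS} relate the torsion of Brieskorn modules to the cohomology of the fibres when $q=1$ and the singularities are isolated. Bonnet \cite{Bo2} computes relative cohomology under conditions on a fibre at infinity. For germs, there are the theorems of Sebastiani \cite{Se} and Greuel \cite{Gr} on isolated singularities, the vanishing theorem of Malgrange \cite{Ma}, and the work of Barlet and Saito \cite{BS} on non-isolated hypersurface singularities. Here $F$ is arbitrary, and in particular need not be flat. Our starting point is a standard consequence of base change, proved for $k=1$ in \cite{Bo1}.

\begin{prop}\label{torsion}
$\cT^k(F)$ is the $A$-torsion submodule of $\Omega^k_F/d\Omega_F^{k-1}$.
\end{prop}

The first theorem shows that the vanishing of this single module bounds the singular set.

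\begin{thm}\label{sing}
If $\cT^k(F)=0$, then $F$ is non-singular in codimension $k$.
\end{thm}

To state the remaining condition, set $U=\CC^n\setminus\Sigma$ and
$$K=R(F|_U)_!\,\CC_U[2(n-q)],\qquad K_k={}^p\tau_{\ge q-k+1}K,$$
where ${}^p\tau$ is the perverse truncation. The stalk $\mathcal H^{-i}(K)_y$ is the homology group $H_i(F_y\cap U)$. At a generic point, $K_k$ retains the groups with $i<k$. Since $F$ is smooth on $U$, Verdier duality gives $\Hom(K,M)=H^0(U,F^{-1}M)$ for every constructible complex $M$. So the morphism $K\to K_k$ is a class $\kappa\in H^0(U,F^{-1}K_k)$. If $F$ is non-singular in codimension $k$, then $\kappa$ extends uniquely to $\CC^n$ (Lemma \ref{rho}). Evaluating on this extension gives maps
$$\rho^i_y:\ \big(\mathcal H^{-i}(K_k)_y\big)^*=\Hom(K_k,\CC_y[i])\longrightarrow H^i(F_y),\qquad i\in\mathbb Z.$$
These maps are purely topological. They compare the cohomology of $F_y$ with the cohomology predicted by $K_k$. When $k=1$ and $F$ is primitive, $K_1$ is the constant sheaf and $\rho^0_y$ is the natural map $\CC\to H^0(F_y)$.

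\begin{df}
The map $F$ is $k$-quasi-fibered if it is non-singular in codimension $k$ and if, for every $m\ge1$, it is $m$-generically true that $\rho_y^{k-m}$ is surjective and $\rho_y^{k-m+1}$ is injective.
\end{df}

For a prime $\pp$ of $A$ with residue field $\CC(\pp)$, and an $A$-module $M$, let $\mu_\pp(M)$ be the dimension of $\Hom_{A_\pp}(\CC(\pp),M_\pp)$ over $\CC(\pp)$. It is non-zero exactly when $\pp$ is associated to $M$.

\begin{thm}\label{main}
Let $F$ be any dominating map and let $1\le k\le n-q$. Then $\cT^k(F)=0$ if and only if $F$ is $k$-quasi-fibered. Moreover, if $F$ is non-singular in codimension $k$ and $\pp$ is a prime of height $m\ge1$, then for general $y\in V(\pp)$
$$\mu_\pp(\cT^k(F))=\dim\coker\rho_y^{k-m}+\dim\ker\rho_y^{k-m+1}.$$
\end{thm}

In two important cases, Betti numbers are enough. We use reduced cohomology, with $\tilde H^{-1}(\emptyset)=\CC$. Call $F$ {\em $k$-primitive} if $\tilde H^i(F_y)=0$ holds $(k-1-i)$-generically for $-1\le i\le k-1$. Thus $1$-primitive means primitive.

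\begin{cor}\label{prim}
Let $F$ be $k$-primitive. Then $\cT^k(F)=0$ if and only if $F$ is non-singular in codimension $k$ and $\tilde H^i(F_y)=0$ holds $(k-i)$-generically for $-1\le i\le k-1$. If $F$ is non-singular in codimension $k$ and $\pp$ has height $m\ge1$, then $\mu_\pp(\cT^k(F))=\dim\tilde H^{k-m}(F_y)$ for general $y\in V(\pp)$.
\end{cor}

The case $k=1$ contains Bonnet's vanishing theorem and its converse.

\begin{cor}\label{one}
Let $f:\CC^n\to\CC$ be non-constant and non-singular in codimension $k$. Let $b_j(y)$ be the Betti numbers of $f^{-1}(y)$, and let $b_j$ and $\tilde b_j$ be the Betti numbers and reduced Betti numbers of the generic fibre. Then $\cT^k(f)$ is a direct sum of modules of the form $\CC[t,(t-y)^{-1}]/\CC[t]$, and the number of summands is
$$\sum_{j=0}^{k-1}(-1)^{k-1-j}\Big(\tilde b_j+\sum_{y\in\CC}(b_j(y)-b_j)\Big).$$
\end{cor}

For isolated singularities, compare \cite[Corollaries 0.2 and 2.5]{DS}.

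The proofs rest on a completion of the relative de Rham complex, described in Section 3. Section 4 proves a vanishing lemma, which takes the place of the division lemma of \cite{Bo1}. Theorem \ref{sing} is proved in Section 5 by deforming $F$, and Theorem \ref{main} in Section 6. The last section gives examples. We refer to \cite{HTT} for standard facts on $\cD$-modules.

\section{Proof of Proposition \ref{torsion}}

If $P(F)\omega$ is AR-exact and $P\neq0$, then $\omega$ is exact on the general fibre. Conversely, let $\omega$ be TR-exact. Choose $\Delta\ne0$ in $A$ such that, over $\{\Delta\ne0\}$, the map $F$ is smooth and $\omega$ is exact on every fibre. The cohomology modules of $\Omega^\bullet_F[1/\Delta]$ are Gauss--Manin systems, so they are holonomic. After replacing $\Delta$ by a multiple, they are locally free of finite rank over $A[1/\Delta]$. The terms of this bounded complex are flat as well, so its cohomology commutes with restriction to each fibre.

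The form $d\omega$ vanishes on all these fibres. Hence it is zero in the locally free module $\Omega_F^{k+1}[1/\Delta]$, and $\omega$ has a class in $H^k(\Omega^\bullet_F[1/\Delta])$. By Grothendieck's comparison theorem this class vanishes at every point, so it is zero. Thus $\Delta(F)^l\omega$ is AR-exact for some $l$. \qed

\section{A completed de Rham complex}

We shall have to restrict $F$ to slices. So in this section and in Lemma \ref{van}, $X$ is any smooth equidimensional affine variety with ring $B$, and $F:X\to\CC^q$ is a morphism whose singular set $\Sigma$ has codimension $c\ge1$. We put $U=X\setminus\Sigma$, and $\Omega^j$ denotes the regular forms on $X$. Everywhere else $X=\CC^n$.

Consider the complex
$$\cC=\Omega^\bullet[[s_1,\dots,s_q]],\qquad D=d-\sum_a df_a\wedge\frac{\der}{\der s_a},$$
where $d$ acts on the coefficients. This is Hartshorne's relative de Rham complex \cite{Ha} for the graph embedding of $X$. The Weyl algebra $\cD$ of $\CC^q$ acts on $\cC$: the element $t_a$ acts as $f_a+s_a$, and $\der/\der t_a$ as $\der/\der s_a$. The complex carries a complete filtration by subcomplexes of $A$-modules
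$$\Phi^j=\bigoplus_l\ (s)^{\max(j-l,0)}\,\Omega^l[[s]].$$
If $S^i$ is the space of homogeneous polynomials of degree $i$ in $s$, then $\gr^j=\Phi^j/\Phi^{j+1}$ is the $B$-linear Koszul complex
$$S^j\otimes\Omega^0\to S^{j-1}\otimes\Omega^1\to\dots\to\Omega^j .$$
We set $\cP=\cC/\Phi^{k+1}$. It lies in degrees $0,\dots,k$, and
\begin{equation}\label{top}
H^k(\cP)=\Omega^k_F/d\Omega^{k-1}_F .
\end{equation}

These complexes are defined on every affine open subset of $X$. We write $H^l(U,\cdot)$ and $H^l_\Sigma(\cdot)$ for their hypercohomology on $U$ and with supports in $\Sigma$, computed from a finite affine cover of $U$. When $\Sigma\ne\emptyset$, put $E=H^c_\Sigma(B)$. This is a $\cD_X$-module. A non-zero element of $E$ has support of codimension exactly $c$, since $H^c_{\Sigma'}(B)=0$ for every closed set $\Sigma'$ of codimension $>c$.

\begin{lem}\label{depth}
\begin{enumerate}
\item[(i)] $H^l(U,\Phi^j)=0$ for $l<j$, and $H^j(U,\Phi^j)$ embeds in $\Gamma(U,\Omega^j_F)$.
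\item[(ii)] Let $M$ be $\Phi^i$ or $\Phi^i/\Phi^j$. Then $H^l_\Sigma(M)=0$ for $l<c$, and $H^c_\Sigma(M)$ is the kernel of $D:H^c_\Sigma(M^0)\to H^c_\Sigma(M^1)$. In particular
$$H^c_\Sigma(\Phi^j)=\{h\in(s)^jE[[s]]:\ Dh=0\}.$$
\item[(iii)] $H^l(\gr^j)=H^l(\Phi^j)=0$ for $l<\min(j,c)$.
\end{enumerate}
\end{lem}
\dem On an affine open subset of $U$, the $df_a$ are a basis of a direct summand of $\Omega^1$. There $\gr^j$ is a resolution of $\Omega^j_F[-j]$, and by completeness $\Phi^j$ is exact in degrees $<j$. This gives (i), the embedding being induced by $\Phi^j\to\gr^j$. Each term of $M$ is a product of finitely generated projective $B$-modules, so its local cohomology vanishes in degrees $<c$. This gives (ii). Assertion (iii) follows from the long exact sequence of cohomology with supports. \qed

We shall also use a dual description. Let $\cB=B\otimes_A\cD$ be the transfer bimodule, and write $\cB=B[\xi_1,\dots,\xi_q]$ with $\xi_a=1\otimes\der/\der t_a$. Put $g=\sum f_a\xi_a$. A vector field $v$ on $X$ acts on $\cB$ as $v+v(g)$. Right multiplication by $t_a$ is the operator $f_a+\der/\der\xi_a$.

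To a series $h=\sum h_\alpha s^\alpha/\alpha!$ we attach the $B$-linear map $\varphi_h:\xi^\alpha\mapsto h_\alpha$. This identifies $\cC$ with the de Rham complex of $\Hom_B(\cB,B)$. By the Spencer resolution,
\begin{equation}\label{rhom}
R\Gamma(V,\cC)=R\Hom_{\cD_V}(\cB|_V,\cO_V)\qquad\mbox{for $V$ open in $X$}.
\end{equation}
For $h\in E[[s]]$, the equation $Dh=0$ says that $\varphi_h:\cB\to E$ is $\cD_X$-linear. Moreover $\varphi_{t_ah}(w)=\varphi_h(w\cdot t_a)$.

\section{The vanishing lemma}

The next lemma is what allows us to reach the borderline case $c=k+1$. It is a statement of the same kind as Sebastiani's theorem \cite{Se}, but it requires neither flatness nor isolated singularities.

We use the following result of Kashiwara \cite{Ka} and Saito \cite[Theorem 0.4]{Sa}. {\em Let $b(\sigma)=(\sigma+1)\tilde b(\sigma)$ be the Bernstein--Sato polynomial of a non-constant function on a smooth variety of dimension $d$. Then the roots of $\tilde b$ lie in the open interval $(-d,0)$.} Bernstein--Sato polynomials are unchanged by extension of the ground field, so this holds over any field that embeds in $\CC$. The idea of studying several functions through the Bernstein--Sato polynomial of $g=\sum f_a\xi_a$ is due to Musta\c t\u a \cite{Mu}.

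\begin{lem}\label{van}
Assume $q\ge1$ and $c>k$. Then no non-zero element of $H^{k+1}(\Phi^{k+1})$ is killed by a maximal ideal of $A$.
\end{lem}
\dem After a translation, we consider a class killed by $t_1,\dots,t_q$. The module $\Gamma(U,\Omega_F^{k+1})$ has no $A$-torsion. By Lemma \ref{depth}(i), our class therefore vanishes on $U$, and it comes from a unique $h\in H^{k+1}_\Sigma(\Phi^{k+1})$. By uniqueness, $t_ah=0$ for all $a$. If $c>k+1$, then $h=0$. Assume $c=k+1$. Then $\varphi=\varphi_h:\cB\to E$ is $\cD_X$-linear and satisfies
\begin{equation}\label{phi}
\varphi(\cB\cdot t_a)=0\ \mbox{ for all $a$},\qquad\varphi(\xi^\alpha)=0\ \mbox{ for }|\alpha|<c .
\end{equation}

It suffices to show that $\varphi$ vanishes at the generic point $\qq$ of each component of $\Sigma$ of codimension $c$. Choose elements $z_i\in B$ whose classes form a transcendence basis of the residue field of $\qq$, and let $L=\CC(z)$. We replace $B$ by the factor of $B\otimes_{\CC[z]}L$ on which $\qq$ lies, and we localise $\cB$, $E$ and $\varphi$ accordingly. Now $B$ is smooth of dimension $c$ over $L$, and we use only $L$-linear differential operators.

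The function $g$ is non-constant on a smooth variety of dimension $c+q$. Write its functional equation as
$$(\sigma+1)\tilde b(\sigma)g^\sigma=\sum_lQ_l\,\sigma^l g^{\sigma+1}.$$
Since $g$ is homogeneous of degree $1$ in $\xi$, we may take each $Q_l$ homogeneous of degree $-1$ in $\xi$. Put $\theta=\sum\xi_a\der/\der\xi_a$ and $Q=\sum Q_l(\theta-1)^l$. Then $Q(1)=0$, and $Qg^{j+1}=(j+1)\tilde b(j)g^j$ for all $j\ge0$. Dividing by $(j+1)!$ and summing, we get in $B[[\xi]]$
$$Qe^g=\tilde b(\theta)e^g .$$

Identify $\cB$ with $B[\xi]e^g$. Vector fields then act in the usual way, and right multiplication by $t_a$ becomes $\der/\der\xi_a$. So $\varphi$ kills the image of each $\der/\der\xi_a$, and hence $\varphi(\theta w)=-q\,\varphi(w)$ for all $w$. For $|\alpha|=j$ we have $\xi^\alpha\theta=(\theta-j)\xi^\alpha$. Therefore
$$\tilde b(-q-j)\,\varphi(\xi^\alpha e^g)=\varphi(\xi^\alpha Qe^g).$$
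The operator $\xi^\alpha Q$ has degree $j-1$. Write it as a sum of terms $\der_\xi^\beta\,\xi^\gamma R_{\beta\gamma}$, with $|\gamma|-|\beta|=j-1$ and $R_{\beta\gamma}$ a differential operator of $B$. The terms with $\beta\ne0$ are killed by $\varphi$. So the right-hand side equals $\sum_{|\gamma|=j-1}R_{0\gamma}\,\varphi(\xi^\gamma e^g)$. For $j\ge c$ we have $\tilde b(-q-j)\ne0$. Starting from (\ref{phi}), induction on $j$ gives $\varphi=0$. \qed

We return to $X=\CC^n$. For a complex $M$ of $A$-modules and a point $y\in\CC^q$, we write $M(y)=M\otimes^L_A\CC_y$.

\begin{lem}\label{slice}
Assume $c>k$. Let $\pp$ be a prime of height $m\ge0$, and let $y$ be general in $V(\pp)$. Then $H^i(\Phi^{k+1}(y))=0$ for $i\le k-m$. If $m\ge1$, this also holds for $i=k-m+1$.
\end{lem}
\dem Number the coordinates so that $t_{m+1},\dots,t_q$ are algebraically independent on $V(\pp)$. For general $y$, the set $X'=\{f_a=y_a,\ a>m\}$ is a non-critical fibre of $(f_{m+1},\dots,f_q)$. The singular set of $F'=(f_1,\dots,f_m):X'\to\CC^m$ is $\Sigma\cap X'$, and it has codimension $\ge c$ in $X'$. Let $\Phi'^j$ and $\gr'^j$ be the complexes attached to $F'$.

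Restrict forms to $X'$ and set $s_a=0$ for $a>m$. This defines a filtered, $\CC[t_1,\dots,t_m]$-linear morphism from the Koszul complex of $(t_a-y_a)_{a>m}$ on $\Phi^{k+1}$ to $\Phi'^{k+1}$. We claim that it is a quasi-isomorphism. By completeness, it is enough to check this on graded pieces. There $t_a$ acts as $f_a$, so we must compare $\gr^j\otimes_B\cO(X')$ with $\gr'^j$.

The complex $\gr^j$ depends functorially on the map $B^q\to\Omega^1$ given by the $df_a$. Over $X'$, this map is the direct sum of the corresponding map for $F'$ and of the identity of $\cO(X')^{q-m}$. The Koszul complex of an identity map is exact in positive weights. The claim follows.

Hence $\Phi^{k+1}(y)$ is quasi-isomorphic to the Koszul complex of $(t_a-y_a)_{a\le m}$ on $\Phi'^{k+1}$. By Lemma \ref{depth}(iii), $\Phi'^{k+1}$ is exact in degrees $\le k$. So this Koszul complex is exact in degrees $\le k-m$. Its cohomology in degree $k-m+1$ consists of the elements of $H^{k+1}(\Phi'^{k+1})$ killed by all the $t_a-y_a$, $a\le m$. For $m\ge1$ it is zero by Lemma \ref{van}. \qed

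\section{Proof of Theorem \ref{sing}}

The proof has two steps. We first show that the vanishing of $\cT^k(F)$ forces certain classes of $\cP$ to lift to $\cC$. We then show that a large singular set produces classes that do not lift.

Fix $\Delta\ne0$ in $A$ such that $F$ is smooth on $X_\Delta=\{\Delta(F)\ne0\}$. After replacing $\Delta$ by a power, there are polynomial vector fields $v_1,\dots,v_q$ with $v_a(f_b)=\delta_{ab}\Delta(F)$.

\subsection{A rigidity lemma}

The following argument is modelled on the rigidity of Koszul homology.

\begin{lem}\label{rigid}
If $\cT^k(F)=0$, then $H^j(\cC)\to H^j(\cP)$ is surjective for every $j\le k-1$.
\end{lem}
\dem Take $nq$ new variables $u=(u_{ai})$, and set $f^u_a=f_a+\sum_iu_{ai}x_i$. Let $D^u$ be defined like $D$, with $df_a$ replaced by $df_a+\sum_iu_{ai}dx_i$. Consider the complexes of $\CC[[u]]$-modules
$$\tilde\cC=(\cC[[u]],D^u),\qquad\tilde\cP=(\cP[[u]],D^u).$$

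The matrix $(\der f_a/\der x_i+u_{ai})$ drops rank in codimension $n-q+1\ge k+1$ in $\operatorname{Spec}B[u]$. The proof of Lemma \ref{depth}(iii) shows that for $i\ge k+1$ the complex $(\gr^i[u],D^u)$ is exact in degrees $\le k$. The same holds for $\gr^i[[u]]$, because $B[[u]]$ is flat over $B[u]$, and then for $\Phi^{k+1}[[u]]$, by completeness. On the other hand, the substitution $s_a\mapsto s_a+\sum_iu_{ai}x_i$ is an isomorphism from $(\cC[[u]],D)$ to $\tilde\cC$. We obtain
\begin{equation}\label{free}
H^j(\tilde\cP)\cong H^j(\tilde\cC)\cong H^j(\cC)[[u]]\qquad(j\le k-1).
\end{equation}

By the homological perturbation lemma (see \cite{Cr}), $\tilde\cP$ is homotopy equivalent over $\CC[[u]]$ to a complex $(H^\bullet(\cP)[[u]],\delta)$ with $\delta\equiv0$ modulo $(u)$. Modulo $(u)$, the equivalence induces the identity of $H^\bullet(\cP)$. We show that $\delta^j=0$ for $j\le k-1$. We use twice the following fact: a $\CC[[u]]$-linear map $V[[u]]\to W[[u]]$ that is injective modulo $(u)$ is injective, as one sees from the terms of lowest order.

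Let $\cP_\Delta$ be the complex $\cP$ on $X_\Delta$. By formal smoothness, $\cO(X_\Delta)[[u]]$ has an automorphism over $\CC[[u]]$, equal to the identity modulo $(u)$, that sends each $f_a$ to $f_a^u$. So $(\cP_\Delta[[u]],D^u)$ is isomorphic to $(\cP_\Delta[[u]],D)$. Restriction to $X_\Delta$ therefore gives a morphism of complexes
$$\psi:(H^\bullet(\cP)[[u]],\delta)\longrightarrow(H^\bullet(\cP_\Delta)[[u]],0).$$
Modulo $(u)$, the map $\psi^k$ is the localisation $H^k(\cP)\to H^k(\cP)[1/\Delta]$. This is injective by (\ref{top}), Proposition \ref{torsion} and the hypothesis. So $\psi^k$ is injective, and $\psi^k\delta^{k-1}=0$ gives $\delta^{k-1}=0$.

Suppose that $\delta^j=0$ for some $j\le k-1$. By (\ref{free}) there is a surjection $H^j(\cP)[[u]]\to H^j(\cC)[[u]]$ whose kernel is the image of $\delta^{j-1}$. This kernel lies in $(u)H^j(\cP)[[u]]$, so the surjection is injective modulo $(u)$. It is therefore injective, and $\delta^{j-1}=0$.

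Thus for $j\le k-1$, every class of $H^j(\cP)$ lifts to $H^j(\tilde\cP)=H^j(\tilde\cC)$. Reducing modulo $(u)$, we obtain a lift to $H^j(\cC)$. \qed

\subsection{Classes supported on the singular set}

\begin{lem}\label{size}
If $c\le n-q$, then $H^c_\Sigma(\cC)\to H^c_\Sigma(\cP)$ is not surjective.
\end{lem}
\dem Let $M$ be the $B$-module of those $h\in S^k\otimes E$ for which $\sum_adf_a\otimes\der h/\der s_a=0$. By Lemma \ref{depth}(ii), $M$ is contained in $H^c_\Sigma(\cP)$.

We check that $M\ne0$. Let $\qq$ be the generic point of a component of $\Sigma$ of codimension $c$. Choose $e_0\ne0$ in $E_\qq$ killed by $\qq$, and choose $\lambda_a\in B_\qq$, not all in $\qq B_\qq$, with $\sum\lambda_adf_a\equiv0$ modulo $\qq$. Then $(\sum\lambda_as_a)^k\otimes e_0$ is a non-zero element of $M_\qq$.

Fix $h\in M$ and $\alpha$ with $|\alpha|=k$ and $e=h_\alpha\ne0$. Suppose that the map of the lemma is surjective. For each $b\in B$, a lift of $bh$ gives a $\cD_X$-linear map $\varphi_b:\cB\to E$ with $\varphi_b(1)=0$ and $\varphi_b(\xi^\alpha)=be$. Consider the submodules
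$$G=\cD_X\cdot1\ \subset\ G'=G+\cD_X\cdot\xi^\alpha\ \subset\ \cB,$$
and write $G'/G=\cD_X/J$. We estimate the Gelfand--Kirillov dimension of $G'/G$, which is also the dimension of its characteristic variety.

If $Q\in J$, then $Q(be)=\varphi_b(Q\xi^\alpha)=0$ for every $b\in B$. Taking iterated commutators of $Q$ with the $x_i$, we see that the coefficients of the principal symbol of $Q$ kill $e$. So the characteristic variety of $G'/G$ contains $\operatorname{Supp}(e)\times\CC^n$. Hence
$$\dim G'/G\ge2n-c\ge n+q .$$

On the other hand, $\cB$ is a polynomial ring in $n+q$ variables, and each $x_i$ and $\der/\der x_i$ raises degrees by a bounded amount. So $\dim G'\le n+q$. The module $G$ is stable under right multiplication by $t_a$ and by $\Delta\,\der/\der t_a$, since these elements send $1$ to $f_a\cdot1$ and to $v_a\cdot 1$. The identity
$$\der_{t_a}\Delta^l=\Delta^{l-1}\Big(\Delta\,\der_{t_a}+l\frac{\der\Delta}{\der t_a}\Big)$$
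shows by induction that $\der_t^\alpha\Delta^k$ lies in the algebra which they generate. Hence $G'\cdot\Delta^k\subset G$.

Right multiplication by $\Delta$ is $\cD_X$-linear. It is injective, because it multiplies the leading form in $\xi$ by $\Delta(F)$. So $G'$ embeds in its submodule $G$, and the two modules have the same dimension and the same multiplicity. By additivity of multiplicities, $\dim G'/G<\dim G'\le n+q$. This is a contradiction. \qed

\noindent{\bf Proof of Theorem \ref{sing}:} Assume that $\cT^k(F)=0$ and $c\le k$. Consider the composite
$$H^c_\Sigma(\cP)\longrightarrow H^c(\cP)\longrightarrow H^{c+1}(\Phi^{k+1}).$$
If $c<k$, the second arrow is zero by Lemma \ref{rigid}. If $c=k$, the image of the first arrow vanishes on $X_\Delta$, so it lies in $\cT^k(F)=0$. In both cases the composite is zero.

The composite also factors as
$$H^c_\Sigma(\cP)\longrightarrow H^{c+1}_\Sigma(\Phi^{k+1})\longrightarrow H^{c+1}(\Phi^{k+1}).$$
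The last arrow is injective, since $H^c(U,\Phi^{k+1})=0$ by Lemma \ref{depth}(i). So the connecting map $H^c_\Sigma(\cP)\to H^{c+1}_\Sigma(\Phi^{k+1})$ is zero, and $H^c_\Sigma(\cC)\to H^c_\Sigma(\cP)$ is surjective. As $c\le k\le n-q$, this contradicts Lemma \ref{size}. \qed

\section{Proof of Theorem \ref{main} and of its corollaries}

By Theorem \ref{sing}, we may assume throughout this section that $c>k$.

\subsection{The comparison maps}

We use the Riemann--Hilbert correspondence in the following form \cite[Chapters 6 and 7]{HTT}. On a smooth variety $Y$, the functor $\Sol=R\mathcal Hom_{\cD^{an}}(\,\cdot^{an},\cO^{an})$ is an anti-equivalence from bounded regular holonomic complexes to bounded algebraically constructible complexes. It sends $\cO$ to $\CC$, takes $LF^*$ to $F^{-1}$, and sends modules to perverse sheaves placed in degree $\dim Y$. Direct and inverse images preserve regular holonomicity.

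Let $M$ be a regular holonomic complex on $\CC^q$, and let $V$ be $X$ or $U$. By (\ref{rhom}) and tensor--hom adjunction,
\begin{equation}\label{RH}
\Hom_\cD(M,R\Gamma(V,\cC)[i])=\Hom_{\cD_V}(LF^*M,\cO_V[i])=H^i(V,F^{-1}\Sol M).
\end{equation}
These identifications are natural in $M$ and $V$. Put $N=\tau_{\le k-1}\cC$.

\begin{lem}\label{rho}
The complex $N$ is regular holonomic and $\Sol N=K_k$. The class $\kappa$ extends uniquely to $X$. We have $H^i(\cC(y))=H^i(F_y)$, and $\rho^i_y$ is identified with the map $H^i(N(y))\to H^i(\cC(y))$. The dimensions of its kernel and cokernel are constructible functions of $y$.
\end{lem}
\dem Since $F$ is smooth on $U$, the complex $R\Gamma(U,\cC)$ is the Gauss--Manin complex $(F|_U)_+\cO_U[q-n]$, which is regular holonomic. By (\ref{RH}), its solution complex represents the functor $H^0(U,F^{-1}\,\cdot\,)$. So this solution complex is $K$.

By Lemma \ref{depth}(ii), $H^l(\cC)=H^l(U,\cC)$ for $l\le k-1$. Hence $N=\tau_{\le k-1}R\Gamma(U,\cC)$ and $\Sol N=K_k$. Under (\ref{RH}), the morphism $N\to R\Gamma(U,\cC)$ corresponds to $\kappa$. As $N$ lies in degrees $\le k-1$, the map
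$$\Hom_\cD(N,\cC)\longrightarrow\Hom_\cD(N,R\Gamma(U,\cC))$$
is bijective. By (\ref{RH}) this means that $\kappa$ extends uniquely to $X$. The extension corresponds to the natural morphism $N\to\cC$.

Let $\delta_y=\cD\otimes_A\CC_y$. Then $\Sol\delta_y=\CC_y[-q]$, and $\Hom_\cD(\delta_y,M[q+i])=H^i(M(y))$ for any complex $M$ of $\cD$-modules. For $M=N$ this group is $\Hom(K_k,\CC_y[i])$. For $M=\cC$ it is $H^i(F_y)$, by (\ref{RH}). By naturality of (\ref{RH}), the map between the two is evaluation on $\kappa$, that is $\rho^i_y$.

Every irreducible subvariety of $\CC^q$ has a dense Zariski open subset over which $F$ is a locally trivial topological fibration \cite[Corollaire 5.1]{Ve} and $K_k$ has locally constant cohomology. There the maps $\rho_y^i$ form a morphism of local systems. Constructibility follows by noetherian induction. \qed

\subsection{Proof of Theorem \ref{main}}

A point of $V(\pp)$ is {\em very general} if it lies outside a suitable countable union of proper closed subsets.

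\begin{lem}\label{tor}
Let $M$ be a countably generated $A$-module, let $\pp$ have height $m$, and let $y$ be very general in $V(\pp)$. Then $\Tor_j^A(M,\CC_y)$ vanishes for $j>m$ and has dimension $\mu_\pp(M)$ for $j=m$.
\end{lem}
\dem A countably generated $A/\pp$-module has an exhaustive increasing filtration with finitely generated successive quotients. Each quotient is free outside a proper closed subset, so the module is free over the local ring of a very general point. Applying this to the homology of $M\otimes_A^LA/\pp$, we find that $\Tor_j^A(M,\CC_y)$ and $\Tor^A_j(M,\CC(\pp))$ have the same dimension. The latter is computed by the Koszul complex of a regular system of parameters of $A_\pp$, and the result follows. \qed

Let $Z=H^k(\cP)$, and let $\cQ=\tau_{\ge k}\cC$ be the cone of $N\to\cC$. By Lemma \ref{depth}(iii), $\Phi^{k+1}$ is exact in degrees $\le k$. So $N\to\tau_{\le k-1}\cP$ is a quasi-isomorphism, and we get a distinguished triangle
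$$\Phi^{k+1}\longrightarrow\cQ\longrightarrow Z[-k]\longrightarrow\Phi^{k+1}[1].$$
Let $\pp$ have height $m$ and let $y$ be very general in $V(\pp)$. Apply $\otimes_A^L\CC_y$ to this triangle. Lemmas \ref{slice} and \ref{tor} give
\begin{equation}\label{Q}
H^i(\cQ(y))=0\ \mbox{ for }i<k-m,\qquad\dim H^{k-m}(\cQ(y))=\mu_\pp(Z)\ \mbox{ if }m\ge1.
\end{equation}
For $m\ge1$ we have $\mu_\pp(Z)=\mu_\pp(\cT^k(F))$, by Proposition \ref{torsion} and (\ref{top}). By Lemma \ref{rho}, the triangle $N\to\cC\to\cQ$ gives for every $y$ and $m$ an exact sequence
\begin{equation}\label{ses}
0\longrightarrow\coker\rho_y^{k-m}\longrightarrow H^{k-m}(\cQ(y))\longrightarrow\ker\rho_y^{k-m+1}\longrightarrow0 .
\end{equation}
This proves the formula of the theorem for very general $y$. By constructibility it holds for general $y$.

The torsion module $\cT^k(F)$ is zero if and only if it has no associated prime of height $\ge1$. For $1\le m\le q$, it has no associated prime of height $m$ if and only if the outer terms of (\ref{ses}) vanish at the general point of every irreducible subvariety of codimension $m$. By constructibility, this means that they vanish $m$-generically. For $m>q$ they vanish everywhere, because $\cQ$ lies in degrees $\ge k$ and $A$ has global dimension $q$. So $\cT^k(F)=0$ if and only if $F$ is $k$-quasi-fibered. \qed

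\subsection{Proof of the corollaries}

\noindent{\bf Proof of Corollary \ref{prim}:} The class $1\in H^0(\cC)$ defines an injection $A\to H^0(\cC)$ of $\cD$-modules, hence morphisms $A\to N\to\cC$. Let $N'$ and $\cC'$ be the cones of $A\to N$ and $A\to\cC$. There is a triangle $N'\to\cC'\to\cQ$, and $H^i(\cC'(y))=\tilde H^i(F_y)$. The cohomology of $N'$ is countably generated and lies in degrees $0,\dots,k-1$.

We claim that $N'=0$. Otherwise, let $j$ be minimal with $H^j(N')\ne0$, and let $\pp$ be an associated prime of $H^j(N')$, of height $m\ge0$. Take $y$ very general in $V(\pp)$. By Lemma \ref{tor}, applied to all the cohomology modules of $N'$,
$$H^{j-m}(N'(y))=\Tor^A_m(H^j(N'),\CC_y)\ne0 .$$
By (\ref{Q}), this group embeds in $\tilde H^{i}(F_y)$, where $i=j-m$. Thus $-1\le i\le k-1$ and $m\le k-1-i$. This contradicts $k$-primitivity.

So $N\cong A$. The source of $\rho_y^i$ is then zero for $i\ne0$, and $\rho^0_y$ is the natural map $\CC\to H^0(F_y)$. The corollary follows from Theorem \ref{main}. \qed

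\noindent{\bf Proof of Corollary \ref{one}:} Let $1\le j\le k$. The map $H^j(\cC)\to\Omega^j_f/d\Omega_f^{j-1}$ is injective by Lemma \ref{depth}(iii). Its cokernel embeds in $H^{j+1}(\Phi^{j+1})$, which is torsion-free by Lemma \ref{van}, since $q=1$. So $\cT^j(f)$ is the torsion submodule of the $\cD$-module $H^j(\cC)$. By Kashiwara's equivalence, it is a direct sum of modules $\delta_y\cong\CC[t,(t-y)^{-1}]/\CC[t]$.

Let $\mu^j_y$ be the dimension of the kernel of $t-y$ on $H^j(\cC)$, and put $\mu^j=\sum_y\mu_y^j$. For $j\ge1$ this is the number of summands of $\cT^j(f)$, and $\mu^0=0$.

Now let $0\le j\le k-1$. The module $M=H^j(\cC)$ is regular holonomic of generic rank $b_j$. The stalk of $\Sol M$ at $y$ has Euler characteristic $\chi_y=\dim M/(t-y)M-\mu^j_y$. Since $H^j(\cC(y))=H^j(f^{-1}(y))$, we have
$$b_j(y)=\dim M/(t-y)M+\mu_y^{j+1}=\chi_y+\mu^j_y+\mu^{j+1}_y .$$

The operator $\der/\der t$ is surjective on $\cC$, and its kernel is the de Rham complex of $\CC^n$. So on $M$ it is bijective if $j\ge1$, and surjective with kernel $\CC$ if $j=0$. Its index is therefore $b_j-\tilde b_j$. This index is the Euler characteristic of $R\Hom_\cD(A,M)=R\Hom(\Sol M,\CC)$. By Verdier duality it equals the compactly supported Euler characteristic of $\Sol M$, which is $b_j+\sum_y(\chi_y-b_j)$. Combining these equalities,
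$$\mu^j+\mu^{j+1}=\tilde b_j+\sum_y(b_j(y)-b_j).$$
The alternating sum over $0\le j\le k-1$ gives the formula. \qed

\section{A few examples}

\noindent{\bf Example 1:} Let $f=x_1^2+\dots+x_n^2$ with $n\ge2$. Its fibres are contractible or homotopy equivalent to $S^{n-1}$, so $\cT^{n-1}(f)=0$ by Corollary \ref{prim}. The singular set has codimension exactly $n$. Hence the bound in Theorem \ref{sing} is optimal. Since every $n$-form is exact, the same polynomial shows that Theorem \ref{sing} fails for $k=n-q+1$.

\medskip
\noindent{\bf Example 2:} For $l\ge2$, consider the map
$$F:\CC^{2l}\longrightarrow\CC^{l+1},\qquad(x,z)\longmapsto(x_1,\dots,x_l,\ x_1z_1+\dots+x_lz_l).$$
Its singular set $\{x=0\}$ has codimension $l$. The fibres over the points $(0,w)$ with $w\ne0$ are empty, and all other fibres are affine spaces. By Corollary \ref{prim}, $\cT^k(F)=0$ for $k<l-1$, while $\cT^{l-1}(F)$ has the single associated prime $(t_1,\dots,t_l)$. So $\cT^k$ can have an associated prime of height $k+1$. Up to a linear change of coordinates, the case $l=2$ is the last example of \cite{Bo1}.

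\medskip
\noindent{\bf Example 3:} The polynomials $f=x+x^2y$ and $f'=x+x^2yz$ on $\CC^3$ are non-singular. For both, the fibres over non-zero values have $b_0=b_1=1$. The zero fibre has $(b_0,b_1)=(2,1)$ for $f$ and $(b_0,b_1)=(2,2)$ for $f'$. By Corollary \ref{one}, each of $\cT^1(f)$, $\cT^1(f')$ and $\cT^2(f')$ has exactly one summand, whereas $\cT^2(f)=0$. Thus $\cT^k=0$ does not imply $\cT^{k-1}=0$, and Theorem \ref{sing} cannot be reduced to lower degrees in this way.

\medskip
\noindent{\bf Example 4:} Let $G:\CC^3\to\CC^3$ be a non-injective polynomial map with constant non-zero Jacobian. Such a map was found by Alp\"oge in 2026; see \cite{Gao}. For $n>3$, put $F=G\circ\pi$, where $\pi:\CC^n\to\CC^3$ is a linear projection. Then $\Omega^\bullet_F=\Omega_\pi^\bullet$. By the Poincar\'e lemma, $\Omega^k_F/d\Omega_F^{k-1}$ embeds in the torsion-free module $\Omega^{k+1}_F$, so $\cT^k(F)=0$ for $1\le k\le n-3$. Yet the generic fibres of $F$ are disconnected. So even for $k=1$, the class of maps described by Theorem \ref{main} is strictly larger than the class of primitive quasi-fibered maps.

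\begin{thebibliography}{HTT}
\bibitem[BS]{BS} D. Barlet, M. Saito, {\em Brieskorn modules and Gauss--Manin systems for non-isolated hypersurface singularities}, arXiv:math/0411406.
\bibitem[Bo1]{Bo1} P. Bonnet, {\em Relative exactness modulo a polynomial map and algebraic $(\CC^p,+)$-actions}, Bull. Soc. Math. France 131 (2003), 373--398.
\bibitem[Bo2]{Bo2} P. Bonnet, {\em Relative cohomology of polynomial mappings}, Manuscripta Math. 110 (2003), 413--432.
\bibitem[BD]{BD} P. Bonnet, A. Dimca, {\em Relative differential forms and complex polynomials}, Bull. Sci. Math. 124 (2000), 557--571.
\bibitem[Cr]{Cr} M. Crainic, {\em On the perturbation lemma, and deformations}, arXiv:math/0403266.
\bibitem[DS]{DS} A. Dimca, M. Saito, {\em Algebraic Gauss--Manin systems and Brieskorn modules}, Amer. J. Math. 123 (2001), 163--184.
\bibitem[Gao]{Gao} S. Gao, {\em Counterexamples to the Jacobian conjecture in dimensions greater than two}, arXiv:2608.00222.
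\bibitem[Ga]{Ga} L. Gavrilov, {\em Petrov modules and zeros of Abelian integrals}, Bull. Sci. Math. 122 (1998), 571--584.
\bibitem[Gr]{Gr} G.-M. Greuel, {\em Der Gau\ss--Manin-Zusammenhang isolierter Singularit\"aten von vollst\"andigen Durchschnitten}, Math. Ann. 214 (1975), 235--266.
\bibitem[Ha]{Ha} R. Hartshorne, {\em On the De Rham cohomology of algebraic varieties}, Publ. Math. IH\'ES 45 (1975), 5--99.
\bibitem[HTT]{HTT} R. Hotta, K. Takeuchi, T. Tanisaki, {\em $D$-modules, perverse sheaves, and representation theory}, Birkh\"auser, 2008.
\bibitem[Ka]{Ka} M. Kashiwara, {\em $B$-functions and holonomic systems}, Invent. Math. 38 (1976), 33--53.
\bibitem[Ma]{Ma} B. Malgrange, {\em Frobenius avec singularit\'es, 2. Le cas g\'en\'eral}, Invent. Math. 39 (1977), 67--89.
\bibitem[Mu]{Mu} M. Musta\c t\u a, {\em Bernstein--Sato polynomials for general ideals vs. principal ideals}, arXiv:1906.03086.
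\bibitem[Sa]{Sa} M. Saito, {\em On microlocal $b$-function}, Bull. Soc. Math. France 122 (1994), 163--184.
\bibitem[Se]{Se} M. Sebastiani, {\em Preuve d'une conjecture de Brieskorn}, Manuscripta Math. 2 (1970), 301--308.
\bibitem[Ve]{Ve} J.-L. Verdier, {\em Stratifications de Whitney et th\'eor\`eme de Bertini--Sard}, Invent. Math. 36 (1976), 295--312.
\end{thebibliography}

\end{document}
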